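\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\fn}[1]{\widehat{\mathbf{#1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\allowdisplaybreaks[2]

\begin{document}

\title[Optimal Bounds for an Exchange of Limits]{Optimal Bounds for Exchanging Limits of Integrals of Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The bounds which proof mining \cite{kohlenbach} extracts from infinitary arguments are sometimes enormous, and one would like to know whether their size is a feature of the theorem or only of its proof. We settle this question for the exchange of limits
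\begin{equation}\label{eq:exchange}
\lim_n\lim_p\int f_ng_p\,d\mu=\lim_p\lim_n\int f_ng_p\,d\mu,
\end{equation}
whose quantitative content was studied by Towsner \cite{towsner}.

Call the sequences $(f_ng_p)_p$ \emph{rows} and the sequences $(f_ng_p)_n$ \emph{columns}. A \emph{system of $\epsilon$-fluctuations} of a real sequence $(a_p)_p$ is a list of indices $p_1<p_1'\leq p_2<p_2'\leq\cdots\leq p_k<p_k'$ with $|a_{p_i'}-a_{p_i}|\geq\epsilon$ for every $i$. The sequence has \emph{at most $V$ $\epsilon$-fluctuations} if every such system has $k\leq V$. The basic hypothesis is:
\begin{itemize}
\item[$(\ast)_{V,\epsilon}$] For every row or column $(h_p)_p$ and every measurable set $\sigma$, the sequence $(\int_\sigma h_p\,d\mu)_p$ has at most $V$ $\epsilon$-fluctuations.
\end{itemize}

Towsner assumes bounded fluctuations at every accuracy,\footnote{We read his convergence hypothesis as it is spelled out in \cite[Section 7]{towsner} and in \cite{towsner:james}, as a uniform condition on the rows and columns.} together with bounds on the $L^1$ norms of the $f_n$ and $g_p$. His main theorem is a metastable form of \eqref{eq:exchange}, in the sense of \cite{agt,tao}: given an accuracy, numbers $n,p$, and functionals $\fn{k},\fn{r}$, there are $m\geq n$, $q\geq p$ and functions $\fn{l},\fn{s}$ such that, at $k=\fn{k}(m,q,\fn{l},\fn{s})$ and $r=\fn{r}(m,q,\fn{l},\fn{s})$, one has $\fn{l}(k,r)\geq k$, $\fn{s}(k,r)\geq r$, and
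\begin{equation}\label{eq:meta}
\left|\int f_mg_{\fn{s}(k,r)}\,d\mu-\int f_{\fn{l}(k,r)}g_q\,d\mu\right|
\end{equation}
is below that accuracy. He computes a bound in one case, under the following assumptions:
\begin{itemize}
\item[$(\ast)^Q$] $(\ast)_{8B^2E^2,1/E}$ holds for every positive integer $E$; all $f_n,g_n$ have $L^1$ norm at most $B$; and $\int_\sigma|f_n|,\int_\sigma|g_n|<1/E$ whenever $\mu(\sigma)<1/(E2^n)$.
\end{itemize}
The conclusion is that there are $m<s$ and $q<l$ with $|\int f_mg_s-\int f_lg_q|<20/E$ and $s,l\leq f_\omega(2^{22}(BE)^4+c)$, where $f_\omega$ is a version of the Ackermann function. This is applied to the James space in \cite{towsner:james}. Metastability for single limits of integrals has been studied extensively (see \cite{adr}, and \cite{knw} for a recent account), but we know of no published improvement of this bound.

Our main result, Theorem \ref{thm:main}, says that the true growth is exponential, and that one accuracy is all that needs to be assumed:
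\begin{quote}
For each $\eta>0$ there is a constant $C$ such that, if $(\ast)_{V,\epsilon}$ holds, then any $C^V$ indices include a pair $n<p$ with
\[\left|\int f_ng_p\,d\mu-\int f_pg_n\,d\mu\right|<(4+\eta)\epsilon.\]
\end{quote}
Nothing is assumed about the sizes of the functions, of their products, or of the $V$ permitted fluctuations. Both features of the conclusion are optimal: more than $2^V$ indices may be needed even if $4$ is replaced by an arbitrarily large constant, and no number of indices suffices if it is replaced by a smaller one. Under $(\ast)^Q$, the best bound on $s$ and $l$ is $2^{\Theta(B^2E^2)}$.

We also bound the witnesses in \eqref{eq:meta} for arbitrary functionals $\fn{k},\fn{r}$. One can take $m=q$, $\fn{l}(k,r)=\max\{k,K\}$ and $\fn{s}(k,r)=\max\{r,K\}$, where $m$ and $K$ are reached within $C^V$ iterations of an explicit function on $\N$ (Corollary \ref{cor:functional}).

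Finally, Towsner indicates that there should be a computable bound in terms of rates of metastability in place of bounded fluctuations, but does not carry this out. Theorem \ref{thm:rate} gives such a bound from any rate common to the rows and columns, again with no information about norms. We make no claim that this last bound is optimal. Some uniformity cannot be avoided: Example \ref{ex:false} shows that \eqref{eq:exchange} can fail under the qualitative hypotheses of \cite[Theorem 1.1]{towsner}.

The outline of the argument is Towsner's: a quantitative Vitali--Hahn--Saks theorem, then a regularity lemma, then the exchange. The main difference is that our regularity lemma partitions the \emph{indices} rather than the measure space. We arrange the indices in a tree of bounded branching and find a regular node within $O(V)$ levels.

\section{Notation}

Throughout, $(\Omega,\Sigma,\mu)$ is a probability space and $f_n,g_p$, for $n,p\in\N=\{0,1,\ldots\}$, are real measurable functions with every $f_ng_p$ integrable. An integral with no other marking is over $\Omega$ with respect to $\mu$. We write
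\[D(n,p)=\int f_ng_p-\int f_pg_n.\]
The symbols $\E$ and $\Prob$ refer to auxiliary random choices with finitely many outcomes, never to $\mu$. We put $a_+=\max\{a,0\}$, and $I<J$ means that each element of $I$ is less than each element of $J$. The letters $V,W,C$ denote positive integers. As in \cite{towsner}, functions producing indices are written in bold with a hat; $\fn{m}$ always denotes a function on $\N$ with $\fn{m}(n)>n$, and $\fn{m}^i$ is its $i$-th iterate.

Towsner works with finitely additive measures $\rho_n,\lambda_p$, whose product on $\sigma$ is the limit of $\sum_{\tau\in\mathcal{A}}\rho_n(\tau)\lambda_p(\tau)/\mu(\tau)$ over partitions $\mathcal{A}$ of $\sigma$. Nothing is lost by using functions. Given finitely many indices and $\gamma>0$, choose a partition $\mathcal{A}$ of $\Omega$ so that no refinement changes these sums by more than $\gamma$. Refining only inside a union $\sigma$ of its cells shows that the densities of $\rho_n,\lambda_p$ on the finite space $\mathcal{A}$ reproduce the products on every such $\sigma$ to within $\gamma$. Since our arguments involve boundedly many indices, they carry over, with an arbitrarily small increase of $\epsilon$.

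\section{Sequences}

\subsection{Convergence}

In \cite{towsner}, a bound of $V$ on fluctuations means that for every $n$ and every monotone $\fn{m}$, some interval $[m,\fn{m}(m)]$ with $n\leq m\leq\fn{m}^V(n)$ contains no $\epsilon$-fluctuation. This agrees with our definition. If there are at most $V$ fluctuations, one of $m=\fn{m}^i(n)$, $i\leq V$, works. If there is a system of length $V+1$, we violate Towsner's condition by taking $n=p_1$ and, for $m\leq p_{V+1}$, letting $\fn{m}(m)=p_i'$ where $i$ is least with $p_i\geq m$. (See \cite{ks} for a general comparison of such notions.)

To use the hypothesis we must produce a single set $\sigma$ on which many increments are large. The next lemma does this. Its first step is in the spirit of Rosenthal's disjointification lemma (see \cite{diestel}), and its second is a relative of the bounded multiplier theorem in \cite{rw}.

\begin{lemma}\label{lem:random}
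Let $0<\eta\leq1$ and $\Delta_1,\ldots,\Delta_k\in L^1$. Suppose $\phi_i\geq0$ are measurable, $\sum_i\phi_i\leq1$, and $\int\phi_i|\Delta_i|>2+4\eta$ for each $i$. Then there is a random set $\sigma$ such that, for each $i$,
\[\Prob\left(\left|\int_\sigma\Delta_i\right|\geq1\right)\geq\frac{\eta^3}{1280}.\]
\end{lemma}
\begin{proof}
Decreasing the $\phi_i$ and changing the signs of some $\Delta_i$, we may assume that each $\phi_i$ is simple and $\int\phi_i\Delta_i>1+2\eta$. Let $r=\lceil2/\eta\rceil+1\leq4/\eta$ and color the indices independently and uniformly with $r$ colors. Let $\psi_c$ be the sum of the $\phi_i$ of color $c$, and $\psi=\sum_c\psi_c$. Choose $\phi$ uniformly from the $2r$ functions $\psi_c$ and $\psi-\psi_c$.

Fix $i$ and the colors of the other indices, and let $Y_c$ be the sum of $\int\phi_j\Delta_i$ over the $j\neq i$ of color $c$. If some $Y_c\geq-\eta$, then $\int\psi_c\Delta_i>1+\eta$ when $i$ receives that color. Otherwise $\int(\psi-\psi_c)\Delta_i<-(r-1)\eta\leq-2$ for the color $c$ which $i$ receives. Either way,
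\begin{equation}\label{eq:phi}
\Prob\left(\left|\int\phi\Delta_i\right|>1+\eta\right)\geq\frac1{2r^2}.
\end{equation}

Let $\theta=\eta/5$. Given $\phi$, form $\sigma'$ by including each level set $\{\phi=c\}$ independently with probability $\theta+(1-2\theta)c$. Suppose $|\int\Delta_i|<1$ and $|\int\phi\Delta_i|>1+\eta$. Then the mean of $\int_{\sigma'}\Delta_i$ has absolute value at least $(1-2\theta)(1+\eta)-\theta\geq1$. The deviation $Y$ from this mean is a sum of independent multiples of centered Bernoulli variables. Each has a parameter $\pi\in[\theta,1-\theta]$, and hence kurtosis $\frac1\pi+\frac1{1-\pi}-3\leq\frac1\theta$. Since $1/\theta\geq3$, it follows that $\E Y^4\leq(\E Y^2)^2/\theta$. By the H\"older and Cauchy--Schwarz inequalities,
\[\theta\,\E Y^2\leq(\E|Y|)^2=4(\E Y_+)^2\leq4\,\E Y^2\;\Prob(Y\geq0).\]
So $Y\geq0$ with probability at least $\theta/4$ (trivially so if $Y=0$), and likewise for $-Y$. Hence $|\int_{\sigma'}\Delta_i|\geq1$ with probability at least $\theta/4$.

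Let $\sigma$ be $\Omega$ or $\sigma'$, each with probability $1/2$. The first choice handles those $i$ with $|\int\Delta_i|\geq1$. For the others, \eqref{eq:phi} gives probability at least $\theta/(16r^2)\geq\eta^3/1280$.
\end{proof}

\subsection{Uniform Continuity}

Uniform integrability can be measured by the integral of the part of a function exceeding a fixed threshold (compare \cite{kks}). We apply this idea to increments, and allow a limited number of breaks.

\begin{definition}
Let $X\subseteq\N$ be finite. A sequence $(h_p)_{p\in X}$ in $L^1$ is \emph{$(W,\tau)$-controlled} if there are a partition of $X$ into at most $W$ intervals and a function $S\geq0$, the \emph{threshold}, with $\int S\leq W\tau$, such that whenever $p,p'$ lie in the same interval,
\[\int(|h_p-h_{p'}|-S)_+\leq\tau\quad\text{and}\quad\left|\int(h_p-h_{p'})\right|\leq\tau.\]
\end{definition}

\begin{theorem}\label{thm:vhs}
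For each $0<\eta\leq1$ there is a $C$ such that, if $(\int_\sigma h_p)_{p\in X}$ has at most $V$ $\epsilon$-fluctuations for every $\sigma$, then $(h_p)_{p\in X}$ is $(CV,(2+\eta)\epsilon)$-controlled.
\end{theorem}
\begin{proof}
Assume $\epsilon=1$ and put $\tau=2+\eta$. Start with $S_0=0$ and $p_0'=\min X$. Given $S_{i-1}$ and $p'_{i-1}$, choose $p'_{i-1}\leq p_i<p_i'$ in $X$, with $p_i'$ least possible, so that $\Delta_i=h_{p_i'}-h_{p_i}$ satisfies $\int(|\Delta_i|-S_{i-1})_+>\tau$. Let $d_i$ be the multiple of $(|\Delta_i|-S_{i-1})_+$ with integral $\tau$, and set $S_i=S_{i-1}+d_i$. Suppose no further choice is possible after $k$ steps, and let $S=S_k$. Then $\int S=k\tau$, and the first inequality in the definition holds on each of the $k+1$ intervals obtained by starting a new interval at each $p_i'$.

To bound $k$, let $r=12/\eta$ and $\phi_i=(S_i^r-S_{i-1}^r)/S^r$, with $\phi_i=0$ where $S=0$. Then $\sum_i\phi_i\leq1$. Where $S>0$ we have
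\[\phi_iS_i\leq rd_i,\qquad\sum_i\phi_iS_i\geq S^{-r}\int_0^Srt^r\,dt=\frac r{r+1}S.\]
So the numbers $a_i=\int\phi_iS_i$ are at most $3r$, and their sum is at least $k(2+3\eta/4)$. Also $|\Delta_i|\geq S_i$ wherever $\phi_i>0$, so $\int\phi_i|\Delta_i|\geq a_i$. Apply Lemma \ref{lem:random}, with $\eta/8$, to the indices with $a_i>2+\eta/2$. No set $\sigma$ has $|\int_\sigma\Delta_i|\geq1$ for more than $V$ indices, so there are at most $V/c$ of these, where $c=(\eta/8)^3/1280$. Therefore
\[k(2+3\eta/4)\leq k(2+\eta/2)+3rV/c,\]
and $k=O_\eta(V)$.

Finally, choosing intervals greedily from the left splits $X$ into at most $V+1$ intervals on which the numbers $\int h_p$ differ by less than $1$. Take the common refinement of the two partitions.
\end{proof}

\subsection{Double Sequences}

Each row and column has its own breaks, across which we have no information at all. We now pass to a set of indices on which the breaks are out of the way.

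\begin{definition}
A \emph{$b$-ary tree} of depth $0$ is a singleton. A $b$-ary tree of depth $L+1$ is a set partitioned into $b$-ary trees $I_1<\cdots<I_b$ of depth $L$, its \emph{children}. The sets arising in this way are the \emph{nodes}.

Suppose each $x\in X$ is assigned a partition $\mathcal{P}_x$ of $X$ into intervals. A tree contained in $X$ is \emph{adapted} if, whenever $I_1<\cdots<I_b$ are the children of a node and $x\in I_i$, each of $\bigcup_{k<i}I_k$ and $\bigcup_{k>i}I_k$ is contained in one interval of $\mathcal{P}_x$.
\end{definition}

\begin{lemma}\label{lem:tree}
If each $\mathcal{P}_x$ has at most $W$ intervals and $|X|\geq(2b)^{L+W}$, then $X$ contains an adapted $b$-ary tree of depth $L$.
\end{lemma}
\begin{proof}
We use induction on $L+W$; the cases $L=0$ and $W=1$ are immediate. Divide $X$ into $X_1<\cdots<X_b$, each of size at least $2(2b)^{L+W-1}$. Call $x\in X_i$ \emph{good} if every interval of $\mathcal{P}_x$ meets $X_i$.

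Suppose at least half the points of some $X_i$ are not good. Restricted to the set of these points, their partitions have at most $W-1$ intervals, and the inductive hypothesis applies. Otherwise the good points of each $X_i$ contain an adapted tree $I_i$ of depth $L-1$. For $x\in I_i$, the first interval of $\mathcal{P}_x$ contains every $X_k$ with $k<i$, and the last contains every $X_k$ with $k>i$. So $I_1\cup\cdots\cup I_b$ is adapted.
\end{proof}

\section{Regularity Lemma}

We look for consecutive sets of indices on which the values $f_n(\omega)$ have nearly the same distribution, and likewise for $g_p(\omega)$. For $s,a\in\R$ put $\chi_s(a)=1_{a>s}-1_{0>s}$. For fixed $s$ this function does not change sign, and
\[a=\int_\R\chi_s(a)\,ds,\qquad|a|=\int_\R|\chi_s(a)|\,ds.\]

\begin{definition}
Let $u$ be a real function on a finite set which is divided into parts of equal size. Let $e(u,s)$ be the variance of the average of $\chi_s\circ u$ over a uniformly chosen part. The \emph{energy} of $u$ for this division is
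\[\En(u)=\int_\R e(u,s)\,ds.\]
We write $\En(f)$ for the function on $\Omega$ whose value at $\omega$ is the energy of $n\mapsto f_n(\omega)$, and similarly $\En(g)$.
\end{definition}

Thus $\En$ is the mean squared $L^2$ distance between the distribution functions on the parts and on the whole, which is the Cram\'er or energy distance of statistics \cite{sr}. It suits $L^1$ because it telescopes like a variance but is homogeneous of degree one.

Suppose a finite set $T$ is subdivided $L$ times, each piece being divided into $b$ equal parts at each step. Let $x$ be uniform in $T$, let $T^j$ be the piece containing $x$ after $j$ steps, and let $e_j$ and $\En_j$ refer to the division of $T^{j-1}$.

\begin{lemma}\label{lem:energy}
\leavevmode
\begin{enumerate}
\item $\sum_j\E\,e_j(u,s)$ is the value of $e(u,s)$ for the division of $T$ into the final pieces. In particular it is at most $1/4$.
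\item If $0\leq\beta_1\leq\cdots\leq\beta_L$, and $\beta_j$ depends only on $T^{j-1}$ and on random choices independent of $x$, then
\[\sum_j\E\,\beta_j\En_j(u)\leq\E\,\beta_L|u(x)|.\]
\end{enumerate}
\end{lemma}
\begin{proof}
The averages $Z_j(s)$ of $\chi_s\circ u$ over $T^j$ form a martingale, and $e_j(u,s)=\E[Z_j(s)^2-Z_{j-1}(s)^2\mid T^{j-1}]$. This gives (1). As $Z_L^2\leq|Z_L|$, it also gives
\[\E\Big[\sum_{j\geq i}\En_j(u)\Bigm|T^{i-1}\Big]\leq\E\big[|u(x)|\bigm|T^{i-1}\big].\]
For (2), fix the other random choices, multiply by $\beta_i-\beta_{i-1}$ (where $\beta_0=0$), take expectations, and sum over $i$.
\end{proof}

The regularity lemma makes the energy small while replacing the thresholds of the individual rows and columns by two common functions.

\begin{theorem}[Regularity]\label{thm:regularity}
For each $b\geq3$ and $0<\eta\leq1$ there is a $C$ with the following property. Suppose $|X|\geq C^W$ and, for each $x\in X$, the row $(f_xg_y)_{y\in X}$ and the column $(f_yg_x)_{y\in X}$ are $(W,1)$-controlled. Then there are non-empty subsets $I_1<\cdots<I_b$ of $X$ of equal size, and measurable $\alpha,\beta:\Omega\to[0,\infty)$, such that:
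\begin{itemize}
\item[(R1)] For the division of $\bigcup_iI_i$ into these sets, $\int(\beta\En(f)+\alpha\En(g))\leq\eta$.
\end{itemize}
Further, whenever $k,l$ are both less than $i$ or both greater than $i$:
\begin{itemize}
\item[(R2)] If $k\neq l$ and $x\in I_i$, $y\in I_k$, $z\in I_l$ are independent and uniform, then
\[\E\int|f_x|(|g_y-g_z|-\beta)_+\leq1+\eta,\quad\E\int|g_x|(|f_y-f_z|-\alpha)_+\leq1+\eta.\]
\item[(R3)] For all $x\in I_i$, $y\in I_k$, $z\in I_l$, $|D(x,y)-D(x,z)|\leq2$.
\end{itemize}
\end{theorem}
\begin{proof}
Set $\delta=\eta/(4b^3)$ and $L=\lceil8bW/(\delta\eta)\rceil$. Let $\mathcal{P}_x$ be the common refinement of the partitions for row $x$ and column $x$, and let $S_x$ be the threshold for row $x$. Choose $C$ so that $C^W\geq(2b)^{L+2W}$ for all $W$. Lemma \ref{lem:tree} gives an adapted $b$-ary tree $T$ of depth $L$. The children of any of its nodes satisfy (R3).

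Choose $x$ uniformly in $T$ and, for each node $J$, a sample $y_J$ uniformly in $J$, all independently. For $1\leq j\leq L$ let $\xi_j$ be the pointwise maximum of $|g_{y_J}-g_{y_{J'}}|$ over the pairs of children $J,J'$ of $T^{j-1}$ lying on the same side of $T^j$. Define functions on $\Omega$ by
\[\beta_1=0,\qquad\beta_{j+1}=\beta_j+\delta(\xi_j-\beta_j)_+.\]
Then $\beta_j$ depends only on $T^{j-1}$ and the samples at levels less than $j$.

Write $\zeta_j=|f_x|\xi_j$ and $\gamma_j=|f_x|\beta_j$. Because $T$ is adapted, $\int(\zeta_j-S_x)_+\leq b^2$. At each point of $\Omega$, $\gamma_{j+1}$ equals $(1-\delta)\gamma_j+\delta\zeta_j$ if $\zeta_j>\gamma_j$, and equals $\gamma_j$ otherwise. The convexity of $(\,\cdot-S_x)_+$ and the concavity of $\min\{\cdot,S_x\}$ therefore give
\begin{align*}
(\gamma_{j+1}-S_x)_+-(\gamma_j-S_x)_+&\leq\delta(\zeta_j-S_x)_+,\\
\min\{\gamma_{j+1},S_x\}-\min\{\gamma_j,S_x\}&\geq\delta(\min\{\zeta_j,S_x\}-\gamma_j)_+.
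\end{align*}
Summing and integrating,
\[\int\gamma_L\leq W+b^2\delta L,\qquad\sum_j\int(\min\{\zeta_j,S_x\}-\gamma_j)_+\leq W/\delta.\]
Put
\[Q_j=\int\beta_j\En_j(f)+\int(\min\{\zeta_j,S_x\}-\gamma_j)_+.\]
By Lemma \ref{lem:energy}(2), applied at each point of $\Omega$, $\sum_j\E Q_j\leq2W/\delta+b^2\delta L$. Define $\alpha_j$ and $Q_j'$ in the same way with $f$ and $g$ interchanged. Then
\[\sum_j\E(Q_j+Q_j')\leq4W/\delta+2b^2\delta L\leq\eta L/b.\]

So we can fix $j$, the node $T^{j-1}$, and the samples at levels less than $j$, in such a way that the conditional expectation of $Q_j+Q_j'$ is at most $\eta/b$. Let $I_1,\ldots,I_b$ be the children of this node, $\alpha=\alpha_j$, and $\beta=\beta_j$. Then (R1) holds. For (R2), take $y=y_{I_k}$ and $z=y_{I_l}$ and condition also on $x\in I_i$, an event of conditional probability $1/b$. We have
\[|f_x|(|g_y-g_z|-\beta)_+\leq(|f_xg_y-f_xg_z|-S_x)_++(\min\{\zeta_j,S_x\}-\gamma_j)_+.\]
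The first term has integral at most $1$, and the second has expected integral at most $\eta$. The other half of (R2) is symmetric.
\end{proof}

\section{Exchanges}

\subsection{An Inequality for Cyclic Sums}

We will detect $D$ through a cyclic sum which is antisymmetric and vanishes on constants. The first step is an estimate at a single point of $\Omega$.

Let $w\geq3$ and let $K_0<\cdots<K_{w-1}$ be finite sets of equal size, with subscripts read modulo $w$. Choose $i$ and a sign $\theta=\pm1$ independently and uniformly, and then $x\in K_i$ and $y\in K_{i+\theta}$ independently and uniformly. For real functions $u,v$ on $\bigcup_iK_i$ define
\[\Lambda(u,v)=\E\,\theta u(x)v(y)=-\Lambda(v,u).\]

\begin{lemma}\label{lem:cyclic}
Let $u^-,u^+,v^-,v^+\in\R$ and $\alpha,\beta\geq0$. Let $(u^*,v^*)$ be $(u^-,v^-)$ if $y<x$ and $(u^+,v^+)$ if $y>x$. Let $G_u$ be the set of reals between $u^-$ and $u^+$ at distance more than $\alpha$ from both, and define $G_v$ similarly using $\beta$. Then
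\begin{align*}
|\Lambda(u,v)|\leq{}&\E|u(x)|(|v(y)-v^*|-\beta)_++\E|v(x)|(|u(y)-u^*|-\alpha)_+\\
&+8\beta\En(u)+8\alpha\En(v)\\
&+\int_{G_u}\int_{G_v}(e(u,s)+e(v,t))\,dt\,ds.
\end{align*}
\end{lemma}
\begin{proof}
We have $\Lambda(u,v)=\iint_{\R^2}\lambda\,ds\,dt$, where
\[\lambda=\Lambda(\chi_s\circ u,\chi_t\circ v)=\frac1{2w}\sum_ia_i(\pi_{i+1}-\pi_{i-1}),\]
$a_i$ is the average of $\chi_s\circ u$ on $K_i$, and $\pi_i$ is the proportion of $K_i$ on which $v>t$. Put
\[R=\E|\chi_s(u(x))|\,|\chi_t(v(y))-\chi_t(v^*)|,\]
and let $R'$ be the same with $(u,s)$ and $(v,t)$ interchanged. Call $t$ \emph{near} if it is within $\beta$ of $v^-$ or $v^+$, \emph{inner} if $t\in G_v$, and \emph{outer} otherwise. Classify $s$ in the same way. We use three estimates.

\emph{One level is outer.} If $t$ is outer then $\chi_t(v^*)$ is a constant. Subtracting it from $\chi_t\circ v$ shows $|\lambda|\leq R$. Similarly $|\lambda|\leq R'$ if $s$ is outer.

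\emph{One level is near and the other inner.} For $\pi,\pi'\in[0,1]$,
\[|\pi-\pi'|\leq\pi+\pi'-2\pi\pi'=\pi(1-\pi)+\pi'(1-\pi')+(\pi-\pi')^2.\]
Given $i$ and $\theta$, the probability that $\chi_t(v(y))\neq\chi_t(v^*)$ is $\pi_{i+\theta}$ or $1-\pi_{i+\theta}$, so it is at least their product. Since $|a_i|\leq1$,
\[|\lambda|\leq R+\frac1{2w}\sum_i(\pi_{i+1}-\pi_{i-1})^2\leq R+2e(v,t).\]
We use this when $s$ is near and $t$ is inner, and $|\lambda|\leq R'+2e(u,s)$ in the opposite case.

\emph{Both levels are near, or both are inner.} Subtracting the means from $(a_i)_i$ and $(\pi_i)_i$ does not change $\lambda$, so by Cauchy--Schwarz, $|\lambda|\leq e(u,s)+e(v,t)$.

Now integrate. The term $R$ is used only when $t$ is not near, and the set of such $t$ lying between $v(y)$ and $v^*$ has measure at most $(|v(y)-v^*|-\beta)_+$. Together with the same remark for $R'$, this gives the first line. The near values of $s$ and $t$ have measure at most $4\alpha$ and $4\beta$ respectively, which gives the second. The pairs of inner levels give the third.
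\end{proof}

\subsection{An Exchange of Limits}

We apply Lemma \ref{lem:cyclic} at many scales inside one regular configuration. Only its first line will contribute in proportion to the number of scales, and this is what yields the optimal constant.

\begin{theorem}\label{thm:core}
For each $\eta>0$ there is a $C$ with the following property. If $|X|\geq C^W$ and, for each $x\in X$, the row $(f_xg_y)_{y\in X}$ and the column $(f_yg_x)_{y\in X}$ are $(W,\tau)$-controlled, then there are $n<p$ in $X$ with $|D(n,p)|<(2+\eta)\tau$.
\end{theorem}
\begin{proof}
Rescale so that $\tau=1$. Fix an integer $w>2+92/\eta$ and let $d=w^2$ and $b=w^d+4$. Apply Theorem \ref{thm:regularity} to $b$ and $1/w$, obtaining $\alpha,\beta$ and sets $I_1<\cdots<I_b$, which we call \emph{cells}. Let $T=I_3\cup\cdots\cup I_{b-2}$. Subdivide $T$ into $w$ consecutive equal parts, and repeat, so that after $d$ steps the pieces are the cells. We use the notation of Lemma \ref{lem:energy} for this subdivision. Let $\Lambda_j$ be the function on $\Omega$ obtained by evaluating $\Lambda$ at $u(n)=f_n(\omega)$ and $v(p)=g_p(\omega)$, for the division of $T^{j-1}$. We claim that
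\begin{equation}\label{eq:claim}
\sum_{j=1}^d\E\int|\Lambda_j|\leq w^2+40w.
\end{equation}

Make the following choices independently:
\begin{itemize}
\item uniform points $x\in T$, $l'\in I_1$, $l\in I_2$, $r\in I_{b-1}$, and $r'\in I_b$,
\item a uniform sample from each piece at each level of the subdivision,
\item for $1\leq j\leq d$, a uniform sign $\theta_j$, and $\kappa_j\in\{0,1\}$ with $\E\kappa_j=1/w$.
\end{itemize}
If $T^{j-1}$ is divided into $K_0<\cdots<K_{w-1}$ and $x\in K_i$, let $y_j$ be the sample from $K_{i+\theta_j}$. Let $\xi_j=|g_{y_j}-g_l|$ if $y_j<x$, and $\xi_j=|g_{y_j}-g_r|$ if $y_j>x$. Set
\[\beta_1=d\beta,\qquad\beta_{j+1}=\beta_j+\kappa_j(\xi_j-\beta_j)_+,\qquad\rho=\E\int|f_x|(\beta_{d+1}-\beta_1).\]
Define $\xi_j'$, $\alpha_j$, and $\rho'$ in the same way, interchanging $f$ and $g$ and using $\alpha,l',r'$ in place of $\beta,l,r$.

We first estimate $\rho$. Let $Y^-$ consist of $l$ and those $y_j<x$ with $\kappa_j=1$, and let $Y^+$ consist of $r$ and those $y_j>x$ with $\kappa_j=1$. For any $k\geq2$ real numbers, the sum of the $\binom k2$ distances between them is at least $k-1$ times their diameter. Since $|Y^\pm|/2\leq d$, we obtain
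\[\beta_{d+1}-\beta_1=\Big(\max_j\kappa_j\xi_j-d\beta\Big)_+\leq\sum_Y\frac1{|Y|-1}\sum_{\substack{y,z\in Y\\y<z}}(|g_y-g_z|-\beta)_+,\]
where $Y$ runs over those of $Y^-,Y^+$ with at least two elements. The points $x,l,r,y_1,\ldots,y_d$ lie in distinct cells. Given these cells and the $\kappa_j$, they are independent and uniform in their cells. So by (R2),
\begin{equation}\label{eq:rho}
\rho\leq\Big(1+\frac1w\Big)\E\frac{|Y^-|+|Y^+|}2=\Big(1+\frac1w\Big)\frac{w+2}2\leq\frac w2+2.
\end{equation}
The same bound holds for $\rho'$.

Condition on $T^{j-1}$, on $l',l,r,r'$, and on the samples, signs, and $\kappa_i$ at levels less than $j$. This fixes $\alpha_j$ and $\beta_j$, and $(x,\theta_j,y_j)$ is then distributed as in Lemma \ref{lem:cyclic}. Apply that lemma at each $\omega$, with $\alpha_j,\beta_j$ and
\[u^-=f_{l'},\quad u^+=f_{r'},\quad v^-=g_l,\quad v^+=g_r.\]
We integrate, take expectations, sum over $j$, and consider the three lines of the bound in turn.

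Since $\kappa_j$ is independent of $(x,\xi_j,\xi_j',\alpha_j,\beta_j)$, the first line contributes $w(\rho+\rho')\leq w^2+4w$.

For the second, write $\beta_j=d\beta+(\beta_j-\beta_1)$, and similarly for $\alpha_j$. By Lemma \ref{lem:energy}(1), $\sum_j\E\,\En_j(f)$ is the energy for the $b-4$ cells in $T$. This is at most $b/(b-4)\leq2$ times the energy for all $b$ cells. Using (R1) for the constant parts and Lemma \ref{lem:energy}(2) for the rest, the contribution is at most $8(2d/w+\rho+\rho')\leq24w+32$.

For the third, all the sets $G_u$ are contained in one interval of length at most $|f_{l'}|+|f_{r'}|$, and all the sets $G_v$ in one of length at most $(|g_l-g_r|-\beta)_+$. These intervals depend only on $\omega$ and $l',l,r,r'$. By Lemma \ref{lem:energy}(1), the contribution is at most
\[\frac12\E\int(|f_{l'}|+|f_{r'}|)(|g_l-g_r|-\beta)_+.\]
As $l'<l<r<r'$, (R2) bounds this by $2$. The total is at most $w^2+28w+34$, which proves \eqref{eq:claim}.

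By \eqref{eq:claim}, some piece, divided into $K_0<\cdots<K_{w-1}$, has $\int|\Lambda|\leq1+40/w$. Writing $D_{i,k}$ for the average of $D$ on $K_i\times K_k$, this gives
\begin{equation}\label{eq:cycle}
\Big|\sum_{i=0}^{w-2}D_{i,i+1}-D_{0,w-1}\Big|=2w\Big|\int\Lambda\Big|\leq2w+80.
\end{equation}
Suppose $|D(n,p)|\geq2+\eta$ for all $n<p$ in $X$, and fix $l\in I_2$ and $r\in I_{b-1}$. If $n<p$ lie in different cells of $T$, then (R3) and the antisymmetry of $D$ give
\[|D(n,p)-D(n,r)|\leq2,\qquad|D(n,r)-D(l,r)|\leq2.\]
So all these values $D(n,p)$ have the sign of $D(l,r)$, and any two differ by at most $8$. The left side of \eqref{eq:cycle} is then at least $(w-2)(2+\eta)-8$. Hence $(w-2)\eta\leq92$, contrary to the choice of $w$.
\end{proof}

\section{Quantitative Bounds}

\subsection{Bounded Fluctuations}

\begin{theorem}\label{thm:main}
For each $\eta>0$ there is a $C$ such that, if $(\ast)_{V,\epsilon}$ holds, then every set of at least $C^V$ indices contains $n<p$ with $|D(n,p)|<(4+\eta)\epsilon$.
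\end{theorem}
\begin{proof}
Choose $0<\eta'\leq1$ with $(2+\eta')^2\leq4+\eta$. By Theorem \ref{thm:vhs}, on any finite set of indices all rows and columns are $(C'V,(2+\eta')\epsilon)$-controlled, with $C'$ depending only on $\eta'$. Apply Theorem \ref{thm:core} with $\eta'$.
\end{proof}

Because the set of indices is arbitrary, metastability follows with little extra work.

\begin{theorem}\label{thm:interval}
There is an absolute constant $C$ such that, if $(\ast)_{V,\epsilon}$ holds, then for every $\fn{m}$ and $n$ there are $i<j\leq C^V$ so that, setting $m=\fn{m}^i(n)$ and $K=\fn{m}^j(n)$,
\[\left|\int f_mg_s-\int f_lg_m\right|<7\epsilon\qquad\text{for all }l,s\in[K,\fn{m}(K)].\]
\end{theorem}
\begin{proof}
Let $C_1$ be given by Theorem \ref{thm:main} for $\eta=1$, and put $n_i=\fn{m}^i(n)$. Say that $i$ \emph{excludes} $j$ if the integrals over $\Omega$ of row $n_i$, or those of column $n_i$, have an $\epsilon$-fluctuation inside $[n_j,n_{j+1}]$. Each $i$ excludes at most $2V$ values. Among the first $(2V+1)C_1^V\leq(3C_1)^V$ integers we can therefore greedily choose $C_1^V$, none excluding a later one. Two of them, $i<j$, have $|D(n_i,n_j)|<5\epsilon$. Replacing $n_j$ by $s$ in one integral and by $l$ in the other costs less than $2\epsilon$.
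\end{proof}

\begin{cor}\label{cor:functional}
Suppose $(\ast)_{V,\epsilon}$ holds, and let $n,p,\fn{k},\fn{r}$ be given. Define
\begin{itemize}
\item $\fn{l}_K(k,r)=\max\{k,K\}$ and $\fn{s}_K(k,r)=\max\{r,K\}$,
\item $\fn{m}(K)=\max_{m\leq K}\max\{K+1,\ \fn{k}(m,m,\fn{l}_K,\fn{s}_K),\ \fn{r}(m,m,\fn{l}_K,\fn{s}_K)\}$.
\end{itemize}
Then there are $m,K$ with $\max\{n,p\}\leq m<K\leq\fn{m}^{C^V}(\max\{n,p\})$ such that \eqref{eq:meta} is less than $7\epsilon$ for $q=m$, $\fn{l}=\fn{l}_K$, and $\fn{s}=\fn{s}_K$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:interval} to $\fn{m}$ and $\max\{n,p\}$. By the definition of $\fn{m}$, the indices $\fn{l}(k,r)$ and $\fn{s}(k,r)$ in \eqref{eq:meta} belong to $[K,\fn{m}(K)]$.
\end{proof}

\subsection{Lower Bounds}

\begin{example}[Exponential growth is necessary]\label{ex:exp}
Let $\Omega=\{1,2,\ldots\}$ with $\mu(\{c\})=2^{-c}$. Fix $\theta>0$ and $N=2^V$. For $0<c<N$ let $w_c$ be the largest power of $2$ dividing $c$, and for $n,p<N$ set
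\[f_n(c)=2^{c-w_c}1_{c-w_c\leq n<c},\qquad g_p(c)=\theta\,2^{w_c}1_{c\leq p<c+w_c}.\]
These functions are zero at $c\geq N$, and for larger indices we repeat $f_{N-1}$ and $g_{N-1}$.

If $p\leq n<N$ then $f_ng_p=0$. If $n<p<N$ then $f_ng_p=\theta2^c1_{\{c\}}$, where $[c-w_c,c+w_c)$ is the smallest dyadic interval containing $n$ and $p$. So for each row and column, $\N$ splits into at most $V+1$ intervals on which it is constant, and $(\ast)_{V,\epsilon}$ holds for every $\epsilon$. On the other hand
\[\int f_mg_s-\int f_lg_q=\theta\qquad\text{whenever }m<s<N\text{ and }q<l<N.\]
As $\theta$ is arbitrary, $2^V$ indices do not suffice in Theorem \ref{thm:main}, whatever constant replaces $4+\eta$. Given $\fn{m}$ and $n$, we may use the $i$-th pair of functions at all indices in $[\fn{m}^i(n),\fn{m}^{i+1}(n))$, and the zeroth pair below $n$. This forces $j\geq2^V$ in Theorem \ref{thm:interval}, for every $\fn{m}$.
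\end{example}

The additional assumptions in $(\ast)^Q$ do not improve the order of growth.

\begin{cor}
For integers $B\geq1$ and $E\geq40$, let $N(B,E)$ be least such that $(\ast)^Q$ guarantees $m<s\leq N(B,E)$ and $q<l\leq N(B,E)$ with $|\int f_mg_s-\int f_lg_q|<20/E$. Then for an absolute constant $C$,
\[2^{\lfloor B^2E^2/50\rfloor}\leq N(B,E)\leq C^{B^2E^2}.\]
\end{cor}
\begin{proof}
The upper bound follows from Theorem \ref{thm:main}. For the lower bound take $\theta=20/E\leq1/2$ and $V=\lfloor B^2E^2/50\rfloor$ in Example \ref{ex:exp}. We check $(\ast)^Q$. All integrals $\int_\sigma f_ng_p$ are $0$ or $\theta$, so there are no $(1/E')$-fluctuations when $E'<E/20$, while $V\leq8B^2E'^2$ when $E'\geq E/20$. The numbers $w_c$ are distinct on the support of $f_n$, so $\|f_n\|_1=\sum_c2^{-w_c}\leq1$. The numbers $c-w_c$ are distinct on the support of $g_p$, so $\|g_p\|_1=\theta\sum_c2^{-(c-w_c)}\leq1$. Finally $|f_n|,|g_n|\leq2^n$.
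\end{proof}

\begin{example}[The constant $4$ is optimal]
Let $\mu$ give positive mass to each point of $\Omega=\N\times\{0,1\}$, and let $0<\theta<\epsilon$. Put $t_{n,p}=\theta$ if $n\leq p$ and $t_{n,p}=-\theta$ otherwise, and define
\begin{align*}
f_n(i,0)&=1_{i=n}/\mu(\{(i,0)\}),&g_p(i,0)&=t_{i,p},\\
f_n(i,1)&=t_{n,i},&g_p(i,1)&=1_{i=p}/\mu(\{(i,1)\}).
\end{align*}
Then $\int_\sigma f_ng_p=t_{n,p}(1_\sigma(n,0)+1_\sigma(p,1))$. An $\epsilon$-fluctuation in a row or column must cross the single change of sign of $t_{n,p}$, so $(\ast)_{1,\epsilon}$ holds. But $D(n,p)=4\theta$ for all $n<p$.
\end{example}

\begin{example}[Uniformity is necessary]\label{ex:false}
On the space of Example \ref{ex:exp}, let $f_n(c)=c\,1_{c\leq n}$, $g_0=0$, and $g_p=(2^p/p)1_{\{p\}}$ for $p\geq1$. Both sequences converge in $L^1$ norm, and every row and column is eventually constant, so the hypotheses of \cite[Theorem 1.1]{towsner} hold. However $\int f_ng_p=1_{1\leq p\leq n}$, and the two sides of \eqref{eq:exchange} are $0$ and $1$. This does not conflict with the quantitative theorem of \cite{towsner}, since here there is no common bound on the fluctuations of the rows.
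\end{example}

\subsection{Rates of Metastability}

Uniform metastability is a well-foundedness condition, of which bounded fluctuations is the simplest case \cite{towsner,towsner:uniform}. We express it as follows.

\begin{definition}
A family $\mathcal{F}$ of finite subsets of $\N$ is \emph{compact} if it is closed under subsets and no infinite set has all its finite subsets in $\mathcal{F}$. Such a family is closed in $2^\N$. We say that $(\ast)_{\mathcal{F},\epsilon}$ holds if, for every row or column $(h_p)_p$, every $\sigma$, and every system of $\epsilon$-fluctuations of $(\int_\sigma h_p)_p$, the set $\{p_1',\ldots,p_k'\}$ of right endpoints belongs to $\mathcal{F}$.
\end{definition}

Suppose the sequences $(\int_\sigma h_p)_p$ have a common rate of metastability $\Phi$ at accuracy $\epsilon$. That is, for each of them and each monotone $\fn{m}$, some $[m,\fn{m}(m)]$ with $m\leq\Phi(\fn{m})$ contains no $\epsilon$-fluctuation. Let $\mathcal{F}$ consist of the sets of right endpoints arising from all real sequences with rate $\Phi$. This family depends only on $\Phi$ and $\epsilon$, and it is compact. Indeed, given an infinite $G$, let $\fn{m}(m)$ be the second element of $G\cap[m,\infty)$. A system with right endpoints $G\cap[0,\fn{m}(\Phi(\fn{m}))]$ would violate the rate.

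The next proof reduces this situation to Theorem \ref{thm:core}. It uses the averaging idea behind Pt\'ak's lemma \cite{ptak} and a Ramsey principle of Paris--Harrington type \cite{ph}.

\begin{theorem}\label{thm:rate}
For every compact $\mathcal{F}$ and all $\fn{m},n$ there is an $N$, computable from $\mathcal{F},\fn{m},n$, such that whenever $(\ast)_{\mathcal{F},\epsilon}$ holds, the conclusion of Theorem \ref{thm:interval} holds with $N$ in place of $C^V$ and $32\epsilon$ in place of $7\epsilon$.
\end{theorem}
\begin{proof}
Assume $\epsilon=1$. Let $\mathcal{G}$ be the family of finite $G$ for which some random subset of $G$, taking values in $\mathcal{F}$, contains each point of $G$ with probability at least $2^{-22}$. Membership in $\mathcal{G}$ is decidable from $\mathcal{F}$ by linear programming. Also $\mathcal{G}$ is compact. Otherwise a weak limit of distributions on $\mathcal{F}$ would give a random finite set containing each of infinitely many points with probability at least $2^{-22}$, which is impossible.

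Let $C\geq2$ be given by Theorem \ref{thm:core} for $\eta=1/7$. Call $H=\{a_0<\cdots<a_t\}$ \emph{large} if
\begin{itemize}
\item $t>C^W$, where $W=16^{a_1}$, and
\item no member of $\mathcal{G}$ meets all the intervals $(a_i,a_{i+1}]$ with $1\leq i\leq t-2$.
\end{itemize}
By the compactness of $\mathcal{G}$, every infinite set has a large initial segment. By the infinite Ramsey theorem and K\"onig's lemma, there is an $N$ such that every $8$-coloring of the triples from $O=\{\fn{m}^i(n)\mid i\leq N\}$ has a large homogeneous set. We find the least such $N$ by search, and from now on use only indices up to $\max O$.

For each row and column, run the construction in the proof of Theorem \ref{thm:vhs} with $\tau=3$, but with the update $S_i=8(S_{i-1}+d_i)$. Then $\int S_i\leq4\cdot8^i$. Put $\psi_i=d_i/(S_{i-1}+d_i)$, with $\psi_i=0$ where $d_i=0$, and $\phi_i=\psi_i\prod_{j>i}(1-\psi_j)$. Then $\sum_i\phi_i\leq1$ and $\psi_i|\Delta_i|\geq d_i$. For $j>i$ we have $S_{j-1}\geq8^{j-i}d_i$, so $d_i\psi_j\leq8^{i-j}d_j$. Hence
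\[\int\phi_i|\Delta_i|\geq\int d_i\Big(1-\sum_{j>i}\psi_j\Big)\geq3-\frac37>\frac52.\]
By Lemma \ref{lem:random} with $\eta=1/8$, some random member of $\mathcal{F}$ contains each break $p_i'$ with probability at least $2^{-20}$. The breaks obtained by greedily splitting $(\int h_p)_p$ into intervals without $1$-fluctuations themselves form a member of $\mathcal{F}$. So the set $G_x$ of all breaks of both kinds, for row $x$ and column $x$, belongs to $\mathcal{G}$.

Let $T_{x,a}$ be the sum of the thresholds reached by row $x$ and column $x$ after their breaks in $[0,a]$, and let $U_a=\sum_{x\leq a}T_{x,a}$. Both are non-decreasing in $a$, and $\int T_{x,a}\leq8^{a+1}$. If $G_x$ misses $(a,a']$, then $T_{x,a}=T_{x,a'}$, and each difference $\Delta$ of two terms of row $x$ (or of column $x$) with indices in $[a,a']$ satisfies
\begin{equation}\label{eq:local}
\int(|\Delta|-T_{x,a})_+\leq3,\qquad\Big|\int\Delta\Big|<1.
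\end{equation}

Color $a<b<c$ in $O$ by the truth values of the statements
\begin{enumerate}
\item $G_a$ meets $(b,c]$,
\item $G_c$ meets $(a,b]$,
\item $\int(\min\{T_{b,c},T_{c,a}\}-U_a)_+>1$,
\end{enumerate}
and let $H=\{a_0<\cdots<a_t\}$ be large and homogeneous. Statements (1) and (2) are false on $H$, since otherwise $G_{a_0}$ or $G_{a_t}$ would contradict largeness. So for $x\in H$, the function $T_{x,a}$ has a single value $T_x^-$ for $a<x$ in $H$, and a single value $T_x^+$ for $a>x$ in $H$.

Suppose (3) is true on $H$. Applying it to $a_i<a_{i+1}<a_t$, and using $T^+_{a_{i+1}}\leq U_{a_{i+2}}$, we get
\[\int\min\{U_{a_{i+2}},T^-_{a_t}\}-\int\min\{U_{a_i},T^-_{a_t}\}>1\qquad(i\leq t-2).\]
Summing over even $i$ gives $\lfloor t/2\rfloor\leq\int T^-_{a_t}\leq8^{a_0+1}\leq W$, contradicting $t>2^W$. So (3) is false as well.

Let $X=\{a_1,\ldots,a_{t-1}\}$ and $a=a_0$. For $x<y<z$ in $X$, write
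\[\Delta=f_x(g_y-g_z)=f_a(g_y-g_z)+(f_x-f_a)g_y-(f_x-f_a)g_z.\]
By \eqref{eq:local}, $|\Delta|$ is bounded by $T_x^+$ up to an error of integral at most $3$, and by $T_a^++T_y^-+T_z^-$ up to an error of integral at most $9$. It is therefore bounded by
\[T_a^++\min\{T_x^+,T_y^-\}+\min\{T_x^+,T_z^-\}\]
up to an error of integral at most $12$. Since (3) is false,
\[\int(|\Delta|-T_a^+-2U_a)_+\leq14.\]
Consequently row $x$ is $(W,14)$-controlled on $X$: we use the intervals consisting of the indices below $x$, equal to $x$, and above $x$, and the threshold $T_x^-+T_a^++2U_a$, whose integral is at most $(9+2a_1)8^{a_1}\leq14W$. The same argument applies to columns.

Theorem \ref{thm:core} now gives $m<K$ in $X$ with $|D(m,K)|<30$. We have $\fn{m}(K)\leq a_t$, and $G_m$ misses $(K,a_t]$. By \eqref{eq:local}, $|\int f_mg_s-\int f_lg_m|<32$ for all $l,s\in[K,\fn{m}(K)]$.
\end{proof}

The proof of Corollary \ref{cor:functional} applies unchanged, so a common rate of metastability is also enough to bound the witnesses in \eqref{eq:meta}.

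\end{document}
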